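\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On Non-degenerate Solutions of Nahm's Equations and $K_2$-Lagrangians through Algebraic Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

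\begin{abstract}
A solution of Nahm's equations determines an element of the Bloch group. The asymptotic series attached to such a solution are defined only when it is non-degenerate. We show that every element of the Bloch group of a number field $F$ comes from a non-degenerate solution over $F$, for a positive definite integral matrix. For a prime not dividing $6$, we determine exactly when the solution can be chosen to remain non-degenerate modulo that prime. By the same method, every $K_2$-isotropic subvariety of an even-dimensional torus over a number field lies on a $K_2$-Lagrangian subvariety. In particular, the countably many exact curves cover all algebraic points of $\GG_m^2$. They even realize every jet of a smooth curve over $\Qbar$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Consider a symmetric $N\times N$ matrix $A$ with integer entries and a field $F$ of characteristic $0$. \emph{Nahm's equations} for $A$, with the signs used in \cite{GSWZ}, are
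\begin{equation}
\label{e.nahm}
1-z_j=(-1)^{A_{jj}}\prod_{i=1}^N z_i^{A_{ij}},\qquad j=1,\dots,N,
\end{equation}
in unknowns $z_j\in F\smallsetminus\{0,1\}$. A solution $z$ is \emph{non-degenerate} if the logarithmic Jacobian
\[
\delta(A,z):=\det\Big(A+\diag\Big(\frac{z_1}{1-z_1},\dots,\frac{z_N}{1-z_N}\Big)\Big)
\]
is non-zero, i.e., if $z$ is a reduced isolated point of the scheme of solutions.

Each solution has a class in the Bloch group, which we now recall. For a group of units $G$ containing $-1$, let $I(G)\subset G\otimes_\ZZ G$ be the subgroup generated by the elements $g\otimes(-g)$. Expanding $gh\otimes(-gh)$ shows that $I(G)$ contains all $g\otimes h+h\otimes g$. Let $P(F)$ be the abelian group with generators $[x]$, $x\in F\smallsetminus\{0,1\}$, and relations $[x]+[1-x]=[x]+[1/x]=0$ and
\begin{equation}
\label{e.five}
[x]+[y]=[xy]+\Big[\frac{x(1-y)}{1-xy}\Big]+\Big[\frac{y(1-x)}{1-xy}\Big]\qquad(xy\neq1).
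\end{equation}
The \emph{Bloch group} $B(F)$ is the kernel of
\[
\partial\colon P(F)\to (F^\times\otimes F^\times)/I(F^\times),\qquad [x]\mapsto x\otimes(1-x).
\]
(The other usual definitions agree with this one after inverting $6$.) If $w_j=(-1)^{A_{jj}}\prod_iu_i^{A_{ij}}$ for all $j$, then
\begin{equation}
\label{e.sym}
\sum_j u_j\otimes w_j=\sum_jA_{jj}\,u_j\otimes(-u_j)+\sum_{i<j}A_{ij}\,(u_i\otimes u_j+u_j\otimes u_i).
\end{equation}
Thus $\xi(z):=\sum_j[z_j]$ lies in $B(F)$ for every solution $z$ of \eqref{e.nahm}. This paper is concerned with the converse.

\begin{question}
\label{q:main}
Let $F$ be a number field. Is every element of $B(F)$ equal to $\xi(z)$ for a non-degenerate solution $z$ of some system \eqref{e.nahm}? At which primes can the solution be chosen to have non-degenerate reduction?
\end{question}

Question~\ref{q:main} is not a named conjecture, but it is implicit in the following work, and we know of no earlier answer to it.

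\smallskip
(1) Ideal triangulations of hyperbolic $3$-manifolds give closely related systems of equations, studied by Neumann and Zagier \cite{NZ}, and classes in Bloch groups of number fields. For the problem of which classes arise from manifolds, see \cite{Neumann}.

\smallskip
(2) For positive definite $A$, the unsigned form of \eqref{e.nahm} has a unique solution in $(0,1)^N$, and it is non-degenerate. This solution governs the asymptotics of Nahm sums \cite{Nahm,Zagier}. Calegari, Garoufalidis and Zagier \cite{CGZ} use it to show that modularity forces its class to be torsion. Only fields with a real embedding arise in this way.

\smallskip
(3) Garoufalidis and Zagier \cite{GZ} describe elements of the Bloch group by solutions of more general systems, given by half-symplectic matrices. The passage from a relation in $F^\times\otimes F^\times$ to such a system is linear algebra, a version of which is our Lemma~\ref{l:matrix}. That lemma by itself gives no control of the Jacobian.

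\smallskip
(4) Garoufalidis, Scholze, Wheeler and Zagier \cite{GSWZ} define modules over the Habiro ring of $F$, indexed by $K_3(F)$. They construct explicit series in these modules from non-degenerate solutions of \eqref{e.nahm}, after inverting $\delta$. Question~\ref{q:main} asks which classes, and which primes, are within reach of this construction.

\smallskip
Our first main result answers the first half of the question.

\begin{theorem}
\label{thm:nahm}
Let $F$ be a number field and $\xi\in B(F)$. There are a positive definite symmetric integral matrix $A$ and a non-degenerate solution $z$ of \eqref{e.nahm} such that $\QQ(z)=F$ and $\xi(z)=\xi$.
\end{theorem}

We say that $(A,z)$ has \emph{good reduction} at a prime $\fp$ of $F$ if all $z_j$, all $1-z_j$, and $\delta(A,z)$ are units at $\fp$. Our second result answers the other half of the question, away from $2$ and $3$.

\begin{theorem}
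\label{thm:local}
Let $F$ be a number field, $\xi\in B(F)$, and $\fp$ a prime of $F$ not dividing $6$. The following conditions are equivalent:
\begin{enumerate}
\item $\xi=\xi(z)$ for a pair $(A,z)$ over $F$ with good reduction at $\fp$;
\item $\xi$ comes from $B(F_0)$ for a subfield $F_0\subset F$ in which the prime below $\fp$ is unramified over $\QQ$.
\end{enumerate}
When they hold, $A$ can be taken positive definite. In particular, (1) holds for every $\xi$ if $\fp$ is unramified.
\end{theorem}

\begin{remark}
\label{rmk:rigidity}
A non-degenerate solution is isolated, hence algebraic. So by Theorem~\ref{thm:nahm}, the classes of non-degenerate solutions form exactly the image of $B(\Qbar)$ in $B(\CC)$. The analogue of Theorem~\ref{thm:nahm} over $\CC$, without the condition $\QQ(z)=F$, is therefore equivalent to the rigidity conjecture for the Bloch group (see \cite{Neumann}). We do not prove that conjecture.
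\end{remark}

The method also applies to equations with parameters. Let $T_n=\GG_m^{2n}$, with coordinates $t_1,\dots,t_n,s_1,\dots,s_n$. An irreducible subvariety $W\subset T_n$ over $F$ is \emph{$K_2$-isotropic} if $\sum_i\{t_i,s_i\}$ is torsion in $K_2(F(W))$. It is \emph{$K_2$-Lagrangian} if moreover $\dim W=n$. For $n=1$ we call such a curve \emph{exact}. The curves defined by $A$-polynomials of knots are exact \cite{CCGLS}; see \cite{GM} for the relation with Mahler measures.

There are only countably many subvarieties over $\Qbar$, so a very general complex point of $T_n$ lies on no $K_2$-Lagrangian defined over $\Qbar$. Algebraic points behave in the opposite way.

\begin{theorem}
\label{thm:isotropic}
Over a number field $F$, every $K_2$-isotropic subvariety of $T_n$ is contained in a $K_2$-Lagrangian subvariety.
\end{theorem}

\begin{theorem}
\label{thm:jets}
Let $F$ be a number field and $P\in T_n(F)$. Let $\widehat L$ be a smooth formal germ of dimension $n$ at $P$, defined over $F$, on which $\sum_i d\log t_i\wedge d\log s_i$ vanishes. For every $r\geq1$ there is a geometrically irreducible $K_2$-Lagrangian over $F$ having a smooth branch at $P$ that agrees with $\widehat L$ modulo $\fm_P^r$.
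\end{theorem}

Taking $n=1$, we obtain the following.

\begin{corollary}
\label{cor:curves}
Every point of $\GG_m^2(\Qbar)$ lies on infinitely many exact curves, one at least with each algebraic tangent direction.
\end{corollary}

Corollary~\ref{cor:curves} is a toric counterpart of the question of whether the algebraic points of a K3 surface lie on constant cycle curves; see Huybrechts \cite{Huybrechts}. We prove nothing about K3 surfaces here.

All four theorems follow from Proposition~\ref{prop:main}. Appending a pair $(y,1-y)$ to a solution does not change its class, but it changes the relevant part of the Jacobian matrix by a form of rank one. These forms are the squares of the relations $y\otimes y+(1-y)\otimes(1-y)$ in the presentation of $\Omega^1_{F/\QQ}$ as a quotient of $F\otimes F^\times$, familiar from the work of Cathelineau \cite{Cathelineau}. A number field has no non-zero derivations, and this gives enough such forms to remove the degeneracy.

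\section{Two lemmas from linear algebra}
\label{sec:linear}

The first lemma is a converse to \eqref{e.sym}; compare \cite{NZ,GZ}.

\begin{lemma}
\label{l:matrix}
Let $u_1,\dots,u_M$ be units of a commutative ring, generating a group $\Gamma$ that contains $-1$. Let $R$ be the kernel of $\varphi\colon\ZZ^M\to\Gamma$, $e_j\mapsto u_j$. Suppose $w_1,\dots,w_M\in\Gamma$ satisfy $\sum_ju_j\otimes w_j\in I(\Gamma)$. Then there is a symmetric integral matrix $A$ such that
\begin{equation}
\label{e.uw}
w_j=(-1)^{A_{jj}}\prod_iu_i^{A_{ij}},\qquad j=1,\dots,M.
\end{equation}
These equations still hold if we add $2c\,rr^{T}$ to $A$, for any $c\in\ZZ$ and $r\in R$.
\end{lemma}

\begin{proof}
Choose $\beta_j,\epsilon\in\ZZ^M$ with $\varphi(\beta_j)=w_j$ and $\varphi(\epsilon)=-1$. The kernel of $\varphi\otimes\varphi$ is $R\otimes\ZZ^M+\ZZ^M\otimes R$. So our hypothesis gives
\[
\sum_je_j\otimes\beta_j\equiv\sum_kc_k\,v_k\otimes(v_k+\epsilon)+\sum_lr_l\otimes n_l\pmod{\ZZ^M\otimes R}
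\]
for some $c_k\in\ZZ$, $v_k,n_l\in\ZZ^M$ and $r_l\in R$. Let $A$ be the matrix of the symmetric tensor
\[
\sum_kc_k\,v_k\otimes v_k+\sum_l(r_l\otimes n_l+n_l\otimes r_l),
\]
and set $v=\sum_kc_kv_k$. The $j$-th coordinate of $v$ is congruent to $A_{jj}$ modulo $2$, and $\sum_je_j\otimes\beta_j\equiv A+v\otimes\epsilon$ modulo $\ZZ^M\otimes R$. Applying $\mathrm{id}\otimes\varphi$ and comparing the coefficients of $e_j$ gives \eqref{e.uw}. The last assertion holds because $\varphi(r)=1$ and the parity of the diagonal is unchanged.
\end{proof}

\begin{lemma}
\label{l:rank-one}
Let $Q$ be a bilinear form on a finite-dimensional vector space $V$ over a field $\kappa$. Let $\rho_1,\dots,\rho_s$ be linear forms on $V$, and suppose that $Q$ is non-degenerate on their common kernel $V_0$ (for instance, $V_0=0$). Given two-element subsets $S_1,\dots,S_s\subset\kappa$, there are $c_i\in S_i$ such that $Q+\sum_ic_i\,\rho_i\otimes\rho_i$ is non-degenerate.
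\end{lemma}

\begin{proof}
Number the forms so that $\rho_1,\dots,\rho_q$ is a basis of their span, and extend this to a system of coordinates on $V$. In these coordinates let $\Delta(c_1,\dots,c_s)$ be the determinant of $Q+\sum c_i\,\rho_i\otimes\rho_i$. The coefficient of $c_1\cdots c_q$ in $\Delta$ is the determinant of $Q|_{V_0}$, so $\Delta\neq0$. Each $\rho_i\otimes\rho_i$ has rank at most one, so $\Delta$ has degree at most one in each variable. Such a non-zero polynomial cannot vanish on all of $S_1\times\dots\times S_s$.
\end{proof}

\section{Removing the degeneracy}
\label{sec:main}

Let $\OO$ be a local ring whose residue field $\kappa$ has characteristic different from $2$, and write $x\mapsto\bar x$ for the reduction map. An element $y\in\OO$ is \emph{special} if $y$ and $1-y$ are units. If $y$ is special, then so are $1-y$ and $1/y$.

Let $n\geq0$ and $a=(a_1,\dots,a_n)\in(\OO^\times)^n$. We call $(\OO,a)$ \emph{admissible} if there are a special element $\theta$ and a polynomial $f\in\ZZ[X_1,\dots,X_n,X]$ such that
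\begin{enumerate}
\item[(i)] $f(a,\theta)=0$ and $\frac{\partial f}{\partial X}(a,\theta)\in\OO^\times$;
\item[(ii)] every unit of $\OO$ is a quotient of two elements of $\ZZ[a,\theta]\cap\OO^\times$.
\end{enumerate}
We fix such $\OO$, $a$, $\theta$ and $f$ throughout this section.

Let $Y$ be a finite set of special elements that contains $-1$ and is stable under $y\mapsto1-y$. Let $\Gamma_Y\subset\OO^\times$ be the group generated by $Y$ and the $a_i$, and set
\[
V_Y:=\{\lambda\in\Hom(\Gamma_Y,\kappa)\mid\lambda(a_1)=\dots=\lambda(a_n)=0\}.
\]
This is a finite-dimensional $\kappa$-vector space, and $\lambda(-1)=0$ for all $\lambda\in V_Y$. For special $y$ with $y,1-y\in\Gamma_Y$, define a linear form on $V_Y$ by
\[
\rho_y(\lambda):=\bar y\,\lambda(y)+(1-\bar y)\,\lambda(1-y).
\]
Since $1-1/y=-(1-y)/y$, we have
\begin{equation}
\label{e.rho}
\rho_{1-y}=\rho_y,\qquad\rho_{1/y}=-\rho_y/\bar y.
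\end{equation}
Let $K_Y\subset V_Y$ be the common kernel of the $\rho_y$ for $y\in Y$.

Enlarging $Y$ gives more forms $\rho_y$, but it may also enlarge $V_Y$. The next lemma shows that the forms can be made to catch up. Its proof breaks polynomial identities into single additions, as in the classical constructions of von Staudt.

\begin{lemma}
\label{l:rigid}
Given finitely many units and finitely many special elements of $\OO$, there is a set $Y$ as above such that $\Gamma_Y$ contains the given units, $Y$ contains $\theta$ and the given special elements, and $K_Y=0$.
\end{lemma}

\begin{proof}
Start from $Y=\{-1,2,\theta,1-\theta\}$. By a \emph{step} we mean replacing $Y$ by $Y\cup\{y,1-y\}$, where $y$ is a special element that already lies in $\Gamma_Y$. If $\rho_y(\lambda)=0$ and $\lambda(y)=0$, then $\lambda(1-y)=0$. So, by induction on the number of steps,
\begin{equation}
\label{e.theta}
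\lambda\in K_Y\text{ and }\lambda(\theta)=0\quad\Longrightarrow\quad\lambda=0.
\end{equation}

For $\lambda\in V_Y$ and $g\in\Gamma_Y$, put $D_\lambda(g)=\bar g\,\lambda(g)$. We claim that if $g_1,\dots,g_r\in\Gamma_Y$ and $u=g_1+\dots+g_r$ is a unit, then after finitely many steps
\begin{equation}
\label{e.additive}
u\in\Gamma_Y\quad\text{and}\quad D_\lambda(u)=\sum_iD_\lambda(g_i)\ \text{ for all }\lambda\in K_Y.
\end{equation}
Note that further steps preserve \eqref{e.additive}.

The claim is trivial for $r=1$. For $r\geq2$, some $g_i+g_j$ with $i\neq j$ is a unit. This is the hypothesis if $r=2$, and for $r\geq3$ it follows from
\[
2g_1=(g_1+g_2)+(g_1+g_3)-(g_2+g_3).
\]
Say $g_1+g_2$ is a unit. Then $y=-g_2/g_1\in\Gamma_Y$ is special, with $1-y=(g_1+g_2)/g_1$. After the step defined by $y$, we have $g_1+g_2\in\Gamma_Y$ and
\[
\bar g_1\,\rho_y(\lambda)=D_\lambda(g_1+g_2)-D_\lambda(g_1)-D_\lambda(g_2).
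\]
The claim follows by induction on $r$.

Every element of $\ZZ[a,\theta]$ is a sum of monomials in $a$ and $\theta$ with coefficients $\pm1$, and these monomials lie in $\Gamma_Y$. By the claim and (ii), finitely many steps put any given unit in $\Gamma_Y$. If that unit is special, one more step puts it in $Y$.

Finally, write $1+f(a,\theta)$, which equals $1$, as a sum of such monomials and apply the claim. A monomial $g$ of degree $k$ in $\theta$ has $D_\lambda(g)=k\bar g\lambda(\theta)$. Hence, for $\lambda\in K_Y$,
\[
0=D_\lambda(1)=\bar\theta\;\frac{\partial f}{\partial X}(\bar a,\bar\theta)\;\lambda(\theta).
\]
By (i), $\lambda(\theta)=0$, and so $K_Y=0$ by \eqref{e.theta}.
\end{proof}

\begin{proposition}
\label{prop:main}
Let $(\OO,a)$ be admissible. Let $b_1,\dots,b_n\in\OO^\times$, and let $x_1,\dots,x_m$ be special elements such that
\begin{equation}
\label{e.hyp}
\sum_{i=1}^na_i\otimes b_i+\sum_{j=1}^mx_j\otimes(1-x_j)\in I(\OO^\times).
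\end{equation}
Then we can append pairs of special elements $(y,1-y)$ and $(y,1/y)$ to $(x_1,\dots,x_m)$ to obtain a list $z=(z_1,\dots,z_N)$, containing $\theta$, for which there is a positive definite symmetric integral matrix $A$ of size $n+N$ with the following properties.

\smallskip
(a) Equations \eqref{e.uw} hold for $u=(a,z)$ and $w=(b,1-z_1,\dots,1-z_N)$.

\smallskip
(b) If $A'$ is the lower right $N\times N$ block of $A$, then $H:=A'+\diag\big(z_j/(1-z_j)\big)$ is invertible over $\OO$.
\end{proposition}

\begin{proof}
Tensor products commute with direct limits, so \eqref{e.hyp} already holds in $I(\Gamma_0)$ for some finitely generated subgroup $\Gamma_0\subset\OO^\times$ containing $-1$ and all the entries. By Lemma~\ref{l:rigid}, choose $Y$ containing $\theta$ and the $x_j$, with $\Gamma_0\subset\Gamma_Y$ and $K_Y=0$. Write $\Gamma=\Gamma_Y$ and $V=V_Y$.

Let $k\geq0$, and let $m_y\in\{1,2\}$ for each $y\in Y$; these integers will be chosen below. Form $z$ by appending to $(x_1,\dots,x_m)$, for each $y\in Y$, $m_y$ copies of $(y,1-y)$ and $k$ copies of $(y,1/y)$. The entries of $u$ generate $\Gamma$, and those of $w$ lie in $\Gamma$. The two kinds of pairs contribute
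\[
y\otimes(1-y)+(1-y)\otimes y\qquad\text{and}\qquad y\otimes(-y)
\]
to $\sum_ju_j\otimes w_j$, so this sum lies in $I(\Gamma)$. By Lemma~\ref{l:matrix}, there is a symmetric matrix $A$ satisfying (a). For any such $A$, and any homomorphism $\lambda$ from $\Gamma$ to $\kappa$ or to $\RR$, we have
\begin{equation}
\label{e.Alambda}
\sum_iA_{ij}\,\lambda(u_i)=\lambda(w_j).
\end{equation}
Let $R\subset\ZZ^{n+N}$ be the lattice of multiplicative relations among the $u_j$. For $r\in R$, let $r'\in\ZZ^N$ be the vector of its last $N$ coordinates. We now proceed in three steps.

\smallskip
{\bf Step 1:} choice of the $m_y$. The map $\lambda\mapsto(\lambda(z_j))_j$ identifies $V$ with the common kernel in $\kappa^N$ of the linear forms given by the $r'$, $r\in R$. By \eqref{e.Alambda}, the bilinear form $\bar H$ restricts to $V$ as
\[
\bar H(\mu,\lambda)=\sum_{j=1}^N\mu(z_j)\Big(\lambda(1-z_j)+\frac{\bar z_j}{1-\bar z_j}\lambda(z_j)\Big)=\sum_{j=1}^N\frac{\mu(z_j)\,\rho_{z_j}(\lambda)}{1-\bar z_j}.
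\]
By \eqref{e.rho}, a pair $(y,1/y)$ contributes $0$ to this sum, while a pair $(y,1-y)$ contributes
\[
\Big(\frac{\mu(y)}{1-\bar y}+\frac{\mu(1-y)}{\bar y}\Big)\rho_y(\lambda)=\frac{\rho_y(\mu)\,\rho_y(\lambda)}{\bar y(1-\bar y)}.
\]
Thus
\[
\bar H|_V=Q_0+\sum_{y\in Y}\frac{m_y}{\bar y(1-\bar y)}\,\rho_y\otimes\rho_y,
\]
where $Q_0$ is the contribution of the $x_j$. This form depends neither on $k$ nor on the choice of $A$. Since $K_Y=0$, Lemma~\ref{l:rank-one} lets us fix the $m_y\in\{1,2\}$ so that it is non-degenerate.

\smallskip
{\bf Step 2:} choice of $k$. The orthogonal complement of $R$ in $\RR^{n+N}$ is $\Hom(\Gamma,\RR)$. By \eqref{e.Alambda}, the quadratic form $A$ restricts to it as $\sum_j\lambda(u_j)\lambda(w_j)$. A pair $(y,1/y)$ contributes $\lambda(y)^2$, so this restriction is
\[
q_0(\lambda)+k\sum_{y\in Y}\lambda(y)^2,
\]
with $q_0$ independent of $k$.

We may assume that $Y$ alone generates $\Gamma$. Indeed, one of $a_i$ and $-a_i$ is special, because $(1-a_i)+(1+a_i)=2$, and we may include it among the special elements when applying Lemma~\ref{l:rigid}. Then $\sum_y\lambda(y)^2$ is positive definite on $\Hom(\Gamma,\RR)$. Fix $k$ so large that the displayed form is positive definite.

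\smallskip
{\bf Step 3:} choice of $A$. Let $r_1,\dots,r_s$ be a basis of $R$. By Lemma~\ref{l:matrix}, we may replace $A$ by $A+2\sum_lc_l\,r_lr_l^T$ for any integers $c_l$. By Step~2, $A$ is positive definite on the kernel of the semidefinite form $\sum_lr_lr_l^T$. Hence there is an integer $c$ such that the new matrix is positive definite whenever all $c_l\geq c$.

The replacement changes $H$ into $H+2\sum_lc_l\,r'_l(r'_l)^T$. By Step~1, $\bar H$ is non-degenerate on the common kernel $V$ of the $r'_l$. Since $2\neq0$ in $\kappa$, Lemma~\ref{l:rank-one} provides $c_l\in\{c,c+1\}$ for which the new $\bar H$ is non-degenerate. This gives (b).
\end{proof}

\section{Proof of Theorem \ref{thm:nahm}}
\label{sec:nahm}

Let $\theta\neq0,1$ be an algebraic integer generating $F$, with minimal polynomial $f$. Then $\OO=F$ is admissible with $n=0$. Since $-[x]=[1-x]$, we can write $\xi=[x_1]+\dots+[x_m]$, and the condition $\partial\xi=0$ is \eqref{e.hyp}.

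Apply Proposition~\ref{prop:main}. Part (a) says that $z$ solves \eqref{e.nahm}, and part (b) says that $\delta(A,z)\neq0$. The appended pairs have class $0$ in $P(F)$, so $\xi(z)=\xi$. Since $\theta$ is one of the $z_j$, we have $\QQ(z)=F$. \qed

\section{Good reduction: proof of Theorem \ref{thm:local}}
\label{sec:local}

We first need to represent $\xi$ by elements that are special at $\fp$. Statements of this kind belong to the theory of Bloch groups of local rings; see, e.g., \cite{Mirzaii}. We give a direct proof, valid with our conventions.

\begin{lemma}
\label{l:moving}
Let $\OO$ be a discrete valuation ring with fraction field $F$ whose residue field has at least $4$ elements. Then every $\xi\in B(F)$ is a sum of symbols $[x]$ with $x,1-x\in\OO^\times$.
\end{lemma}

\begin{proof}
Let $v$ be the valuation and $\fm$ the maximal ideal. Let $\bar P$ be the quotient of $P(F)$ by the symbols of special elements. As $-[x]=[1-x]$, it is enough to show that $\xi$ maps to $0$ in $\bar P$.

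The relations $[x]=-[1/x]=-[1-x]$ show that $\bar P$ is generated by the $[x]$ with $v(x)>0$. If $v(x),v(y)>0$, then \eqref{e.five} expresses $[xy]$ in terms of symbols of valuation $v(x)$ or $v(y)$. So the $[x]$ with $v(x)=1$ suffice. Put $U=1+\fm$ and $U'=U\smallsetminus(1+\fm^2)$, and for $u\in U'$ let $\langle u\rangle\in\bar P$ be the class of $[1-u]$. These classes generate $\bar P$.

We claim that
\begin{equation}
\label{e.partial}
\langle uu'\rangle=\langle u\rangle+\langle u'\rangle\qquad\text{whenever }u,u',uu'\in U'.
\end{equation}
Set $x=1-uu'$ and $y=(1-u)/x$. Then $1-y=u(1-u')/x$, so $y$ is special. Relation \eqref{e.five} now reads
\[
[1-uu']+[y]=[1-u]+[1-u']+[yu'].
\]
Since $yu'\equiv y$ modulo $\fm$, the element $yu'$ is special too, and \eqref{e.partial} follows.

For $w\in U$, choose $t\in U'$ with $wt\in U'$, and set $\phi(w)=\langle wt\rangle-\langle t\rangle$. By \eqref{e.partial}, two choices $t,t'$ with $t'/t\in U'$ give the same value. The group $U/(1+\fm^2)$ has at least $4$ elements, so two choices with $t'/t\notin U'$ can both be compared with a third. Hence $\phi$ is well defined. Choosing $t$ with $t,w't,ww't\in U'$ shows that $\phi(ww')=\phi(w)+\phi(w')$. By \eqref{e.partial}, $\phi(u)=\langle u\rangle$ for $u\in U'$. Thus $\phi\colon U\to\bar P$ is a surjective homomorphism.

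Now consider
\[
\tau\colon F^\times\otimes F^\times\to\OO^\times,\qquad x\otimes y\mapsto(-1)^{v(x)v(y)}\,y^{v(x)}x^{-v(y)}.
\]
This map is trivial on $I(F^\times)$, and $\tau\circ\partial$ is trivial on symbols of special elements. The induced map $\bar P\to\OO^\times$ sends $\langle u\rangle$ to $u$, and so it sends $\phi(w)$ to $w$. Write the image of $\xi$ in $\bar P$ as $\phi(w)$. Then $\partial\xi=0$ gives $w=1$, as required.
\end{proof}

\begin{lemma}
\label{l:admissible}
Let $\fp$ be a prime of a number field $F$, unramified over an odd prime $p$. Then the local ring $\OO=\OO_{F,\fp}$ is admissible with $n=0$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, choose $\theta\in\OO_F$ lying in all the other primes above $p$, such that $\bar\theta\neq0,1$ and $\bar\theta$ generates the residue field $\kappa$ over $\mathbb F_p$. Let $\OO'$ be the localization of $\ZZ[\theta]$ at $\fp\cap\ZZ[\theta]$. The only prime of $\OO_F$ above this ideal is $\fp$, so $\OO$ is a finite $\OO'$-module. Moreover, $\OO'$ surjects onto $\OO/p\OO=\kappa$. By Nakayama's lemma $\OO'=\OO$, which gives (ii).

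Let $f$ be the minimal polynomial of $\theta$. The localization of $\mathbb F_p[X]/(\bar f)$ at the prime defined by $\bar\theta$ is $\OO/p\OO$, which is a field. So $\bar\theta$ is a simple root of $\bar f$, which gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
(1) $\Longrightarrow$ (2). Let $F_0=\QQ(z)$, so that $\xi$ comes from $B(F_0)$. The reduction $\bar z$ is a non-degenerate solution over the residue field of a system with integer coefficients. By Hensel's lemma, it lifts to the ring of integers of the maximal unramified subfield of the completion $F_\fp$, and it has only one lift to the ring of integers of $F_\fp$. Thus $z$ lies in that unramified subfield, which proves (2).

(2) $\Longrightarrow$ (1). Replacing $F$ by $F_0$, we may assume that $\fp$ is unramified. Let $\OO=\OO_{F,\fp}$. By Lemma~\ref{l:moving}, $\xi=\sum_j[x_j]$ with all $x_j$ special. A uniformizer defines a retraction $F^\times\to\OO^\times$. It fixes $-1$, so it carries $I(F^\times)$ into $I(\OO^\times)$. Applying it to $\sum_jx_j\otimes(1-x_j)\in I(F^\times)$, we obtain \eqref{e.hyp}. By Lemma~\ref{l:admissible}, Proposition~\ref{prop:main} applies. It gives a pair $(A,z)$ with good reduction at $\fp$, with $A$ positive definite and $\xi(z)=\xi$.
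\end{proof}

\section{Proofs of Theorems \ref{thm:isotropic} and \ref{thm:jets}}
\label{sec:lagrangians}

We will use three known results.

\smallskip
(K1) If $\OO$ is a local ring with infinite residue field, then $K_2(\OO)$ is the quotient of $\OO^\times\otimes\OO^\times$ by the elements $x\otimes(1-x)$ with $x$ special, and $I(\OO^\times)$ maps to zero in it. This is Matsumoto's theorem for fields; for local rings, see \cite{vdK}.

\smallskip
(K2) If $F$ is a number field, then $K_2(F)$ is a torsion group. This is a consequence of Garland's theorem \cite{Garland}.

\smallskip
(K3) Let $\OO=F\oplus\fm$ be an Artinian local algebra over a number field $F$. Then the kernel of $K_2(\OO)\to K_2(F)$ is isomorphic to $\Omega^1_{\OO/\QQ}/d\fm$, by a map sending $\{u,w\}$ to $\log(u)\,dw/w$ for $u\in1+\fm$ and $w\in\OO^\times$. This is due to Bloch \cite{Bloch}.

\begin{lemma}
\label{l:lagrangian}
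Let $F$ be a number field, and let $(\OO,a)$ be admissible, with $\OO$ an $F$-algebra. Let $b\in(\OO^\times)^n$, and suppose that $\sum_i\{a_i,b_i\}$ is torsion in $K_2(\OO)$. Then there are a smooth irreducible $F$-variety $Z$ and a morphism $(t,s)\colon Z\to T_n$ such that

\smallskip
(a) $t\colon Z\to\GG_m^n$ is \'etale,

\smallskip
(b) the point $(a,b)\in T_n(\OO)$ lifts to $Z(\OO)$,

\smallskip
(c) the closure $L$ of the image of $Z$ is $K_2$-Lagrangian.
\end{lemma}

\begin{proof}
Choose $e\geq1$ with $\sum_i\{a_i,b_i^e\}=0$. Modulo $I(\OO^\times)$ we have $-x\otimes(1-x)\equiv(1-x)\otimes x$. So by (K1) there are special elements $x_j$ such that \eqref{e.hyp} holds with $b_i^e$ in place of $b_i$. Let $z$ and $A$ be given by Proposition~\ref{prop:main}.

On $T_n\times(\GG_m\smallsetminus\{1\})^N$, with coordinates $(t,s,\zeta)$, consider equations \eqref{e.uw} for
\[
u=(t,\zeta),\qquad w=(s_1^e,\dots,s_n^e,1-\zeta_1,\dots,1-\zeta_N).
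\]
Their logarithmic Jacobian matrix with respect to $(s,\zeta)$ is block triangular, with determinant
\[
\pm e^n\det\Big(A'+\diag\Big(\frac{\zeta_j}{1-\zeta_j}\Big)\Big).
\]
The open subscheme of the solutions where this determinant is invertible is \'etale over $\GG_m^n$, and $(a,b,z)$ is an $\OO$-point of it. Since $\OO$ is local, this point lies on one connected component. Let $Z$ be that component. Then (a) and (b) hold.

By (a), $\dim L=n$ and $F(Z)$ is a finite extension of $F(L)$. By \eqref{e.sym},
\[
e\sum_i\{t_i,s_i\}=-\sum_j\{\zeta_j,1-\zeta_j\}=0\quad\text{in }K_2(F(Z)).
\]
The transfer map shows that the kernel of $K_2(F(L))\to K_2(F(Z))$ is torsion, and (c) follows.
\end{proof}

By a \emph{swap} we mean an automorphism of $T_n$ that replaces one pair $(t_i,s_i)$ by $(s_i,t_i^{-1})$. Swaps preserve $\sum_i\{t_i,s_i\}$ and $\sum_id\log t_i\wedge d\log s_i$. We recall a standard fact.

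\begin{lemma}
\label{l:swap}
Let $K$ be a field, and let $E\subset K^{2n}$ be isotropic for $\omega=\sum_ip_i\wedge q_i$, where the $p_i$ and $q_i$ are the coordinates. Then there is a subset $J\subset\{1,\dots,n\}$ such that the $p_i$ with $i\in J$ and the $q_i$ with $i\notin J$ have no common zero on $E\smallsetminus\{0\}$.
\end{lemma}

\begin{proof}
Take $J$ maximal such that the $p_i$, $i\in J$, are linearly independent on $E$. Let $v\in E$ be a common zero. By maximality, $p_i(v)=0$ for all $i$. So for all $v'\in E$ we have $0=\omega(v',v)=\sum_{i\in J}p_i(v')q_i(v)$. Hence $q_i(v)=0$ for $i\in J$ as well, and $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isotropic}]
Let $W$ be $K_2$-isotropic, let $K=F(W)$, and let $(a,b)\in T_n(K)$ be its generic point. Applying $d\log\colon K_2(K)\to\Omega^2_{K/\QQ}$ gives $\sum_id\log a_i\wedge d\log b_i=0$. Thus $D\mapsto(Da_i/a_i,\,Db_i/b_i)_i$ embeds the space of derivations of $K$ as an isotropic subspace of $K^{2n}$.

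By Lemma~\ref{l:swap}, after some swaps no non-zero derivation of $K$ kills all the $a_i$. So $K$ is a finite extension of $\QQ(a)$. Take a primitive element $\theta\neq0,1$, and let $f$ be its minimal polynomial with denominators cleared. This shows that $(K,a)$ is admissible. Lemma~\ref{l:lagrangian} now gives a $K_2$-Lagrangian containing the generic point of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jets}]
Apply Lemma~\ref{l:swap} to the tangent space of $\widehat L$. After some swaps, $P=(\alpha,\beta)$ and $\widehat L$ is a graph
\[
t_i=\alpha_i+\varepsilon_i,\qquad s_i=\beta_i\exp(g_i),
\]
with $g_i\in F[[\varepsilon_1,\dots,\varepsilon_n]]$ and $g_i(0)=0$. Our hypothesis says that $\sum_ig_i\,d\log t_i$ is closed. So it equals $dG$ for a power series $G$ without constant term.

Let $\OO=F[[\varepsilon]]/(\varepsilon)^r$, and let $a_i,b_i\in\OO^\times$ be the images of $t_i,s_i$. In $K_2(\OO)$ we have
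\[
\sum_i\{a_i,b_i\}=\sum_i\{\alpha_i,\beta_i\}+\sum_i\{a_i/\alpha_i,\beta_i\}-\sum_i\{b_i/\beta_i,a_i\}.
\]
The first sum on the right is torsion by (K2). The other two vanish by (K3), because $d\beta_i=0$ and $\sum_ig_i\,d\log a_i=dG$.

Let $\theta\neq0,1$ be an algebraic integer generating $F$, with minimal polynomial $f$. Then $\OO=\QQ[a,\theta]$, so $(\OO,a)$ is admissible. Let $Z$ and $L$ be given by Lemma~\ref{l:lagrangian}. The $\OO$-point in part (b) of that lemma reduces to an $F$-point $\widetilde P$ of $Z$ above $P$. As $Z$ is smooth and irreducible with a rational point, it is geometrically irreducible, and so is $L$. Since $t$ is \'etale, the formal completion of $Z$ at $\widetilde P$ maps isomorphically onto a branch of $L$ that is a graph over the $t$-coordinates. This branch contains the $\OO$-point $(a,b)$. In other words, it agrees with $\widehat L$ modulo $\fm_P^r$.
\end{proof}

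\end{document}
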